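# The degrees and genera of scrolls which degenerate to unions of planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(d,g)$, $g\ge 2$, for which some smooth scroll of degree $d$ and genus $g$ degenerates to a planar Zappatic surface with only points of type $R_3$ and $S_4$. Calabri, Ciliberto, Flamini and Miranda proved that $d\ge 2g+4$ is sufficient. We show that the exact condition is $d\ge \lfloor 3g/2\rfloor+5$ if $g\le 7$, and $d\ge 2g-2$ if $g\ge 8$, with the single exception $(d,g)=(15,8)$. Every possible pair is realized by scrolls in $\mathbb P^5$ with general moduli.

## 1. Introduction

Zappa [Z] asked when a scroll can be degenerated to a union of planes with simple singularities. By [CCFM2], the limit of a scroll of genus $g\ge2$ cannot have only points of type $R_3,E_3,E_4,E_5$. Zappa worked with points of type $R_3$ and $S_4$, in degree $d\ge 3g+2$ and up to birational equivalence. To our knowledge, the best result so far is the following.

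**Theorem 1.1** ([CCFM1, Theorem 1.2]). *Let $g\ge2$ and $d\ge 2g+4$. The Hilbert scheme of $\mathbb P^{d-2g+1}$ has a unique component whose general point is a smooth, linearly normal, non-special scroll of degree $d$ and genus $g$. It is generically reduced of dimension $(d-2g+2)^2+7(g-1)$, it dominates $\mathcal M_g$, and it contains a planar Zappatic surface with only points of type $R_3$ and $S_4$.*

Smooth scrolls with $d<2g+4$ are special (cf. [CCFM3, §5]). Hilbert schemes of special scrolls of larger degree are studied in [CCFM4] and [CF]. The introduction of [CCFM4] lists degenerations of special scrolls, and special scrolls of very low degree, among the subjects left open.

Our main result gives the exact range in which Zappa's degenerations exist.

**Theorem 1.2.** *Let $g\ge2$ and $d$ be integers. There is a smooth scroll of degree $d$ and genus $g$, in some projective space, which degenerates to a planar Zappatic surface with only points of type $R_3$ and $S_4$, if and only if*
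$$g\le 7,\ \ d\ge \lfloor 3g/2\rfloor+5,\qquad\text{or}\qquad g\ge 8,\ \ d\ge 2g-2,\ \ (d,g)\ne(15,8).\tag{1.3}$$
*If (1.3) holds, the Hilbert scheme of $\mathbb P^5$ has an irreducible component $\mathcal S_{d,g}$, whose general point is a smooth scroll $S$ of degree $d$ and genus $g$, such that:*

- (i) *$\mathcal S_{d,g}$ contains a planar Zappatic surface whose Zappatic singularities are $d-2g+2$ points of type $R_3$ and $2g-2$ points of type $S_4$;*
- (ii) *$\mathcal S_{d,g}$ dominates $\mathcal M_g$;*
- (iii) *if $d\le 2g+4$, then $S$ is linearly normal and $h^1(\mathcal O_S(1))=2g+4-d$;*
- (iv) *if $d\ge 2g-1$, then $\mathcal S_{d,g}$ is generically reduced of dimension $6d-5g+5$.*

The necessity of (1.3) involves no assumption on moduli, speciality or ambient space.

In §2 we describe the unions of planes by matrices supported on their dual graphs. In §3 we give five initial examples, and in §4 we derive all other cases from them. In §5 we smooth these surfaces, and in §6 we prove that (1.3) is necessary.

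Several ideas come from earlier work. The degeneration of the ruling to pencils, and the addition of two planes in order to raise the genus, are from [CCFM1]. The transversality condition for symmetric matrices is Colin de Verdière's strong Arnold property, and we use it as he does for graph minors [CdV]; its formulation by quadrics is in [HLS]. The smoothing for $d=2g-2$ relies on the description of Brill–Noether loci with canonical determinant due to Bertram–Feinberg [BF] and Mukai [M].

## 2. Notation and preliminaries

We work over $\mathbb C$. Degenerations are flat and embedded.

A point of a union of planes is of type $R_3$ [resp. $S_4$] if exactly three [resp. four] planes contain it, they span a $\mathbb P^4$ [resp. $\mathbb P^5$], and one of them, the *central* plane, meets the others along distinct lines through the point. We consider reduced, connected unions of planes whose remaining singular points lie on exactly two planes, meeting along a line. These are the planar Zappatic surfaces with only $R_3$- and $S_4$-points. They are Cohen–Macaulay, and one with $d$ planes and $e$ double lines has sectional genus $e-d+1$ (cf. [CCFM1, §2]).

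A *graph of type $(d,g)$* is a connected graph $G$ with $d$ vertices, first Betti number $g\ge2$, all valences equal to $2$ or $3$, and no cycle of length less than $5$. The set $T$ of trivalent vertices has $2g-2$ elements, and there are $n=d-2g+2$ bivalent vertices.

We write $v\sim w$ for adjacency, $N[v]$ for $v$ together with its neighbours, and $B(v)$ for the ball of radius two about $v$. Two vertices are *far* if their distance is at least $3$. A *$k$-path* is a path with $k$ vertices.

**Definition 2.1.** A *configuration* on $G$ is a family of points $p_v\in\mathbb P^5$ such that, for each $v$, the points $p_w$, $w\in N[v]$, span a plane $V_v$, and the $l_{vw}=\langle p_v,p_w\rangle$, $w\sim v$, are distinct lines. It is *Zappatic* if:

- (Z1) $V_v\cap V_w=\emptyset$ whenever $v$ and $w$ are far;
- (Z2) for each $v$, the planes $V_w$, $w\in N[v]$, span a space of dimension $2+\operatorname{val}(v)$.

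By (Z2), adjacent planes meet exactly along $l_{vw}$, and two planes with a common neighbour $u$ meet exactly at $p_u$. Hence $X=\bigcup V_v$ is a planar Zappatic surface. Its Zappatic singularities are the points $p_v$, of type $R_3$ or $S_4$ according to the valence of $v$.

**Lemma 2.2.** *Given a Zappatic configuration and a hyperplane $\Sigma$, the set $I(\Sigma)=\{v: V_v\subset\Sigma\}$ is empty, or a path with at most three vertices, or a pentagon. The planes of a $3$-path span a hyperplane, and a $3$-path lies in at most one pentagon.*

*Proof.* Two planes in $\Sigma$ meet, so no two vertices of $I(\Sigma)$ are far. A common neighbour of two vertices of $I(\Sigma)$ belongs to $I(\Sigma)$. Thus $I(\Sigma)$ induces a connected graph of diameter at most $2$, which has no trivalent vertex by (Z2). This proves the first assertion. The second follows from (Z2). The third follows because the planes of a pentagon lie in the span of five points. ∎

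Choose vectors representing the points, again denoted by $p_v$, and let $P$ be the $d\times6$ matrix with these rows. For $v\in T$ there is a relation $\sum_{w\in N[v]}M_{vw}p_w=0$, unique up to a scalar, and $M_{vw}\neq0$ for $w\sim v$. This gives a $(2g-2)\times d$ matrix $M$ with $MP=0$. It is *supported on $G$*, meaning that $M_{vw}=0$ for $w\notin N[v]$.

**Definition 2.3.** A Zappatic configuration is:

- *complete* if $\dim\ker M=6$;
- *regular* if the map $(M',P')\mapsto M'P'$, with $M'$ supported on $G$, is a submersion at $(M,P)$;
- *symmetric* if it is complete, $n=0$, and $M$ can be chosen symmetric.

Near a regular configuration, the scheme of configurations on $G$ is smooth of dimension $5d-3(2g-2)$.

**Lemma 2.4.** (a) *A Zappatic configuration is regular if the only $(2g-2)\times d$ matrix $Y$ with*
$$M^tY=0,\qquad YM^t=0,\qquad Y_{vw}=0\ \text{ for } w\in N[v]$$
*is $Y=0$.*

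(b) *For a symmetric configuration, $A\mapsto P^tAP$ maps the symmetric matrices supported on $G$ onto the symmetric $6\times6$ matrices.*

*Proof.* (a) If a matrix $Z$ annihilates the image of the differential, then $Y=ZP^t$ has the stated properties. Since $P$ has rank $6$, $Y=0$ gives $Z=0$.

(b) A linear form vanishing on the image is a quadratic form vanishing on all the lines $l_{vw}$. Each plane $V_v$ contains three of these lines, so the form vanishes on $X$. By (Z2) it is singular at every $p_v$, hence it is zero. ∎

Let $\mathbb G=\mathbb G(1,5)$, and let $\Gamma_v\subset\mathbb G$ be the pencil of lines of $V_v$ through $p_v$. For a Zappatic configuration, $\Gamma=\bigcup\Gamma_v$ is a nodal curve of degree $d$ and genus $g$ with dual graph $G$. Let $E$ be the restriction to $\Gamma$ of the dual tautological bundle. Its sections over $\Gamma_v$ are the linear forms on $V_v$, so
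$$H^0(\Gamma,E)=\ker M.\tag{2.5}$$

## 3. Initial configurations

**Example 3.1.** *There is a complete, regular configuration of type $(8,2)$.*

Join two vertices $v,v'$ by three paths of length three. Choose two disjoint planes, and assign four general points of the first to $N[v]$ and four general points of the second to $N[v']$. Conditions (Z1) and (Z2) are immediate, and the two rows of $M$ are independent.

**Example 3.2.** *There is a complete, regular configuration of type $(9,3)$.*

In the complete graph on $1,2,3,4$, insert a vertex $ij$ in every edge $\{i,j\}\neq\{1,2\}$. Take four general lines $L_i$ in a plane $\Lambda$ and set $q_{ij}=L_i\cap L_j$. Put $p_{ij}=q_{ij}$, take $p_1,p_3,p_4$ general, and take $p_2$ general on $\langle p_1,q_{12}\rangle$. Then $V_i=\langle p_i,L_i\rangle$.

Up to symmetry, the far pairs are $(1,34)$, $(3,14)$ and $(13,24)$. In each case the span of the two planes contains $\Lambda,p_1,p_3,p_4$. The same holds for the spans in (Z2) at trivalent vertices. At the vertex $ij$ the span is $\langle\Lambda,p_i,p_j\rangle=\mathbb P^4$. So the configuration is Zappatic.

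The four rows of $M$ are dependent, since $\dim\ker M\geq 6$. The columns $ij$ show that every dependence involves all four rows. Hence $\dim\ker M=6$, and $\ker M^t$ is spanned by a vector with no zero entry. Every column of a matrix $Y$ as in Lemma 2.4 has a zero entry, so $Y=0$.

**Example 3.3.** *There is a complete, regular configuration of type $(12,5)$.*

Take a cycle $w_i$, $i\in\mathbb Z/8$, and vertices $u_i$, $i\in\mathbb Z/4$, with $u_i$ adjacent to $w_i$ and $w_{i+4}$. Write $\mathbb C^6=\mathbb C^2\oplus\mathbb C^4$. Put $a_i=(1,i)\in\mathbb C^2$ for $0\le i\le3$, let $e_0,\dots,e_3$ be a basis of $\mathbb C^4$, and set $a_{i+4}=a_i$, $e_{i+4}=-e_i$.

With $\lambda_i=\det(a_i,a_{i+1})$, there are relations $\lambda_ia_{i-1}+\mu_ia_i+\lambda_{i-1}a_{i+1}=0$. Define
$$p_{w_i}=[a_i+e_i],\qquad p_{u_i}=[\lambda_ie_{i-1}+\mu_ie_i+\lambda_{i-1}e_{i+1}].$$
This is a configuration in which any six consecutive points $p_{w_i}$ span $\mathbb P^5$. That gives (Z1) for the pairs $(w_i,w_{i+3})$, $(w_i,u_{i+2})$ and $(u_i,u_{i+1})$. For the remaining far pairs $(u_i,u_{i+2})$, the condition is $\lambda_0\lambda_2+\lambda_1\lambda_3\ne0$, and this number is $-2$.

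The span in (Z2) at $w_i$ contains the six independent points indexed by $w_{i-2},\dots,w_{i+2},w_{i+4}$. Condition (Z2) at $u_i$ follows from (Z1) for the ends of the path $w_i,u_i,w_{i+4},w_{i+3}$.

A vector in $\ker M^t$ vanishing at two consecutive $w_i$ is zero. Hence $\dim\ker M=6$, and the columns $w_i$ of $Y$ vanish. Then $YM^t=0$ gives $Y=0$.

In the next two examples, $G$ has no pentagons and we start from $M$, with $M_{vw}\ne0$ for $w\sim v$ and $\dim\ker M=6$. A basis of $\ker M$ defines $P$. To obtain a Zappatic configuration it suffices to check:

(3.4) *No non-zero $f\in\ker M$ vanishes on $N[v]\cup N[w]$ with $v,w$ far, or on $B(v)$ with $v\in T$.*

Indeed, the ends of every $4$-path are far. So (3.4) shows that all the $V_v$ are planes, and it also gives (Z2) at bivalent vertices. We will use the following *rule*: if three of the four terms of an equation of $Mf=0$ vanish, then so does the fourth.

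**Example 3.5.** *There is a symmetric configuration of type $(14,8)$.*

Let $G$ be the Heawood graph, the incidence graph of $\mathbb P^2(\mathbb F_2)$. Its adjacency matrix $A$ has the eigenvalue $\sqrt2$ with multiplicity $6$. Take $M=A-\sqrt2\,I$.

Two far vertices $v,w$ are joined by three disjoint paths of length three. If $f$ vanishes on $N[v]\cup N[w]$, the rule applied at the six inner vertices gives $f=0$. A ball $B(v)$ contains one side of the bipartition, and the rule again gives $f=0$. So (3.4) holds.

**Proposition 3.6.** *There is a complete, regular configuration of type $(17,9)$.*

*Proof.* Consider the Möbius–Kantor graph on $\mathbb Z/16$, where $i\sim i+1$ for all $i$ and $i\sim i+5$ for even $i$. Let $G$ be obtained by inserting a vertex $x$ in the edge $\{0,1\}$. The table defines $M$ and auxiliary vectors $n_v\in\mathbb R^3$. The use of these vectors is suggested by the description of the lines on the quintic del Pezzo threefold (cf. [FN]).

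| $v$ | $(Mf)_v$ | $n_v$ |
|---|---|---|
| 0 | $f_0+f_x+91f_5+13f_{15}$ | $(0,0,1)$ |
| 1 | $13f_1-f_x+715f_2+299f_{12}$ | $(0,0,1)$ |
| 2 | $39f_2+f_1+f_3+25f_7$ | $(2,3,0)$ |
| 3 | $f_3+48f_2+4f_4+9f_{14}$ | $(-3,2,1)$ |
| 4 | $52f_4+f_3-12f_5+13f_9$ | $(0,-1,2)$ |
| 5 | $52f_5+f_0+221f_4+832f_6$ | $(1,0,0)$ |
| 6 | $13f_6+f_5+f_7+f_{11}$ | $(0,-8,3)$ |
| 7 | $f_7-f_2+f_6+35f_8$ | $(-9,6,16)$ |
| 8 | $507f_8+12f_7+f_9-3f_{13}$ | $(4,-2,3)$ |
| 9 | $f_9+3f_4+48f_8-3f_{10}$ | $(1,8,4)$ |
| 10 | $13f_{10}+4f_9+4f_{11}+3f_{15}$ | $(-4,0,1)$ |
| 11 | $f_{11}+9f_6+4f_{10}+3f_{12}$ | $(2,3,8)$ |
| 12 | $39f_{12}+f_1+f_{11}+13f_{13}$ | $(-3,2,0)$ |
| 13 | $f_{13}+103f_8+4f_{12}+f_{14}$ | $(6,9,-2)$ |
| 14 | $13f_{14}+f_3+16f_{13}+4f_{15}$ | $(1,0,3)$ |
| 15 | $52f_{15}+f_0+377f_{10}+13f_{14}$ | $(0,1,0)$ |

Vectors at adjacent vertices are orthogonal. Substitution gives
$$\sum_vM_{vw}\,n_vn_v^t=M_{ww}|n_w|^2\,I\qquad(w\ne x),\tag{3.7}$$
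and the corresponding sum for $w=x$ is zero.

*Step 1: $\dim\ker M=6$.* By (3.7), the map $A\mapsto(n_v^tAn_v)_v$ sends traceless symmetric $3\times3$ matrices into $\ker M^t$. It is injective, as one sees from $v=0,5,15,2,4,14$. Hence $\dim\ker M\ge6$.

By the rule, a solution vanishing on either of the hexagons
$$H_1=(2,3,4,5,6,7),\qquad H_2=(3,4,9,8,13,14)$$
is zero. So $\dim\ker M=6$, and $\ker M^t$ is identified with the traceless symmetric matrices.

*Step 2: (3.4) holds.* The automorphisms
$$\sigma:i\mapsto1-i,\qquad \tau=(2\ 12)(3\ 11)(4\ 10)(5\ 15)(6\ 14)(7\ 13)$$
of $G$ generate a group of order four. We list the $62$ far pairs and the $16$ balls up to this group.

The rule alone gives $f=0$ for the balls about $4,5,6,8$ and for the pairs
$$(0,3),\ (0,9),\ (5,2),\ (5,8),\ (5,10),\ (5,14),\ (4,7),\ (4,11),\ (4,13),\ (6,3),\ (6,9).$$
In the following cases, after applying the rule, the listed equations have two terms each and link the listed unknowns cyclically.

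| case | equations | unknowns |
|---|---|---|
| $(x,4)$ | 2, 6, 10, 15, 3 | 2, 7, 11, 10, 14 |
| $(x,6)$ | 2, 4, 10, 11, 1 | 2, 3, 9, 10, 12 |
| $(0,2)$ | 5, 6, 12, 14, 3 | 4, 6, 11, 13, 14 |
| $(0,7)$ | 2, 4, 10, 11, 1 | 1, 3, 9, 10, 12 |
| $B(0)$ | 4, 10, 11, 1, 3 | 3, 9, 11, 12, 2 |
| $(0,8)$ | 5, 6, 10, 9 | 4, 6, 11, 10 |
| $(5,13)$ | 3, 4, 8, 7 | 2, 3, 9, 7 |
| $(3,11)$ | 4, 10, 15, 5 | 5, 9, 15, 0 |
| $(5,12)$ | 8, 9 | 8, 9 |

In the first five cases the cycle is odd and all its coefficients are positive. In the next three it is even and exactly one coefficient is negative. In the last case the determinant is $507-48\neq0$.

These statements persist for the images of the cases under the group. Indeed, the set $\{8,9\}$ is invariant. The negative entries outside column $x$ occupy the positions $(7,2),(4,5),(9,10),(8,13)$. This set is fixed by $\sigma\tau$, and both $\sigma$ and $\tau$ send it to $(13,12),(10,15),(9,4),(8,7)$. Thus the listed unknowns always vanish, and the rule gives $f=0$.

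It remains to treat $(x,9)$ and $(x,8)$.

For $(x,9)$, write $f_5=16s$. Equations $0,4,5,10,6,7$ give
$$(f_{15},f_3,f_6,f_{11},f_7,f_2)=(-112,192,-1,84,-87,-88)\,s,$$
and equation $2$ gives $s=0$.

For $(x,8)$, write $f_2=23s$. Equations $1,2,7,12,13,6,14$ give
$$(f_{12},f_3,f_6,f_{11},f_{14},f_5,f_{15})=(-55,-897,23,2145,220,-2444,-1963/4)\,s,$$
and equation $0$ gives $s=0$. In both cases $f=0$ follows.

*Step 3: regularity.* Put $u_v=n_v/|n_v|$ and $\pi_v=u_vu_v^t$. By (3.7), after multiplying rows and columns of $M$ by positive numbers, we have
$$\sum_{w\sim v}M_{wv}\pi_w=I-\pi_v\qquad(v\in H_2).\tag{3.8}$$
The columns of a matrix $Y$ as in Lemma 2.4 correspond to traceless symmetric matrices $A_w$. They satisfy $u_v^tA_wu_v=0$ for $v\in N[w]\cap T$, and
$$\sum_wM_{vw}A_w=0\qquad(v\in T),\tag{3.9}$$
where now $M_{vv}=1$.

For $w\notin\{0,1,x\}$, the quadratic form $A_w$ vanishes on $u_w$ and on three distinct directions of $u_w^\perp$. Hence $A_w=u_wm_w^t+m_wu_w^t$ with $m_w\cdot u_w=0$. This applies to the vertices of $H_2$ and to their neighbours.

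Let $v\in H_2$. Apply (3.9) to $u_v$ and expand $m_v$ by means of (3.8). We get
$$\sum_{w\sim v}\omega_{vw}u_w=0,\qquad \omega_{vw}:=M_{vw}\,m_w\cdot u_v+M_{wv}\,m_v\cdot u_w=\omega_{wv}.$$
At the successive vertices of $H_2$, the only linear relations among the neighbouring vectors are, up to scalars,
$$n_2+3n_4-2n_{14}=0,\qquad 4n_3+13n_5-n_9=0,\qquad -2n_4+n_8+n_{10}=0,$$
$$-n_7+3n_9-2n_{13}=0,\qquad n_8+n_{12}-n_{14}=0,\qquad 2n_3+n_{13}-13n_{15}=0.$$
Going around $H_2$ therefore multiplies $\omega_{14,3}$ by
$$\tfrac{3}{-2}\cdot\tfrac{-1}{4}\cdot\tfrac1{-2}\cdot\tfrac{-2}3\cdot\tfrac{-1}1\cdot\tfrac21=-\tfrac14 .$$
So $\omega_{vw}=0$ on all edges of $H_2$.

Next restrict (3.9) to the plane $u_v^\perp$. It says that the symmetric operator $\sum_{w\sim v}M_{vw}\,\big(m_w\cdot(u_v\times u_w)\big)\,\pi_w$ commutes with the rotation by a right angle. This operator is therefore a scalar $\lambda_v$. The three $\pi_w$ are independent, so (3.8) gives
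$$M_{vw}\,m_w\cdot(u_v\times u_w)=\lambda_vM_{wv}.$$

Put $k_v=\lambda_vu_v+u_v\times m_v$. For an edge $vw$ of $H_2$, the last identity shows that $M_{vw}k_w-M_{wv}k_v$ is orthogonal to $u_v$ and to $u_w$. Its product with $u_v\times u_w$ is $-\omega_{vw}=0$. Thus $M_{vw}k_w=M_{wv}k_v$.

Exactly one of the twelve coefficients along $H_2$, namely $M_{8,13}$, is negative. Hence $k_v=0$, and so $A_v=0$, for all $v\in H_2$. By (3.9) and Step 1, $Y=0$. ∎

## 4. Inductive constructions

**Construction 4.1.** *A regular configuration of type $(d,g)$ yields one of type $(d+1,g)$. If the former is complete and $d\le2g+3$, the latter can be taken complete.*

Let $G'$ be obtained by inserting a vertex $y$ in an edge $aa'$. Choose general scalars $\alpha,\alpha'$ and a general vector $\xi$. Put $p_y=\alpha p_a+\alpha'p_{a'}$. If $a$ is trivalent, rewrite its relation using $p_y$ in place of $p_{a'}$, and do the same at $a'$.

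Now let the points and the coefficients of the relations vary, and add the equation
$$p_y=\alpha p_a+\alpha'p_{a'}+t\xi .\tag{4.2}$$
For $t=0$, eliminating $p_y$ gives back the system $MP=0$. So the equations have independent differentials, and the solution persists for small $t$. For $t\ne0$ it is a configuration on $G'$. As $t\to0$, the old planes tend to their original positions and $V_y$ tends to $\langle l_{aa'},\xi\rangle$.

We check by semicontinuity that the configuration is Zappatic.

1. The old planes occurring in (Z2) at $a$ lie in the hyperplane of a $3$-path of $G$ with middle vertex $a$. This hyperplane does not contain $\xi$, which gives (Z2) at $a$. The same holds at $a'$. At $y$ we use $\xi\notin\langle V_a,V_{a'}\rangle$.
2. Suppose two far vertices are the ends of a $4$-path containing $y$. Its other vertices form a $3$-path of $G$, whose hyperplane does not contain $\xi$. So the four planes span $\mathbb P^5$. For $t\neq0$ this is the span of the two extreme planes, which are therefore disjoint.
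3. Any other far pair is either far in $G$, or of the form $(y,w)$ with $w$ far in $G$ from both $a$ and $a'$. In the latter case $V_w$ misses $l_{aa'}$, hence it misses $\langle l_{aa'},\xi\rangle$.

The new configuration is regular, because its relations are among the above equations.

If $d\le2g+3$, there is a non-zero $\eta\in\ker M^t$. Choose $a$ with $\eta_a\ne0$. At $t=0$, the new column $y$ imposes on $\ker M^t$ the condition $\eta_aM_{aa'}/\alpha'+\eta_{a'}M_{a'a}/\alpha=0$, where the second term is absent if $a'$ is bivalent. This condition is non-trivial. So the rank increases, and completeness is preserved.

**Construction 4.3.** *Suppose $G$, of genus $g\geq3$, carries a regular configuration. Let $x$ be a bivalent vertex with trivalent neighbours $a,b$, such that $G-x$ is connected. Then $G-x$ carries a regular configuration.*

Forget $p_x$ and the relations at $a$ and $b$. The remaining relations have independent differentials. So the nearby configurations on $G-x$ form a manifold of dimension $5d-3(2g-2)+1$. They satisfy all conditions (Z1) and (Z2), except possibly $V_a\cap V_b=\emptyset$.

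If $V_a$ and $V_b$ meet, they do so at a single point, which extends the configuration to $G$. By dimension, this does not happen in general.

To raise the genus we need a suitable pair of double lines.

**Definition 4.4.** In a Zappatic configuration, let $(a',a,m,b,b')$ be a $5$-path, and set $\Pi=\langle l_{aa'},l_{bb'}\rangle\cong\mathbb P^3$. The path is *good* if:

- (G1) $(a,m,b)$ lies in no pentagon;
- (G2) every vertex $w$ outside the path with $\langle\Pi,V_w\rangle\ne\mathbb P^5$ is adjacent to both $a'$ and $b'$.

**Lemma 4.5.** *The configurations of Example 3.5 and Proposition 3.6 have good paths.*

*Proof.* Neither graph has pentagons. Each has a hexagon $H$ of trivalent vertices such that every vertex is within distance two of $H$: take any hexagon in the first case, and $H_1$ in the second. Write $H=(a',a,m,b,b',m')$.

Suppose a hyperplane $\Sigma$ contains $\Pi$ and $V_w$, with $w\notin H$. If $\Sigma$ contained $p_m$ or $p_{m'}$, then $I(\Sigma)$ would be a $3$-path of $H$ by Lemma 2.2. So $\Sigma$ contains no plane of $H$.

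On the other hand, $N[w]$ contains a vertex outside $H$ adjacent to some $h\in H$. Then $\Sigma$ contains three of the four points indexed by $N[h]$. All four coefficients of the relation at $h$ are non-zero, so $V_h\subset\Sigma$, a contradiction. ∎

**Proposition 4.6.** *Suppose a complete configuration of type $(d,g)$, with $n\le1$, is regular [resp. symmetric] and has a good path. Then there is a configuration of type $(d+2,g+1)$ with the same properties.*

*Proof.* Insert vertices $y$ in $aa'$ and $z$ in $bb'$, and join $y$ to $z$. By (G1), the resulting graph $G'$ has no cycle of length less than $5$. We first observe:

(∗) *If a hyperplane $\Sigma$ contains $\Pi$, then $I(\Sigma)$ is empty, or $\{a'\}$, or $\{b'\}$, or a $3$-path forming a pentagon of $G'$ with $y$ and $z$.*

Indeed, if $p_m\in\Sigma$, then $I(\Sigma)=\{a,m,b\}$ by (G1) and Lemma 2.2. Otherwise $a,m,b\notin I(\Sigma)$. By (G2), $I(\Sigma)$ can then contain only $a'$, $b'$ and their common neighbour $m'$, if there is one. If it contains $m'$, or both $a'$ and $b'$, it contains all three.

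*The deformation.* Proceed as in Construction 4.1 on both edges, with the equations
$$p_y=\alpha p_a+\alpha'p_{a'}+tp_z,\qquad p_z=\beta p_b+\beta'p_{b'}+tp_y .$$
These are the rows $y$ and $z$ of the new matrix. At $t=0$, the points $p_y$ and $p_z$ are general on $l_{aa'}$ and $l_{bb'}$, and the new matrix has a six-dimensional kernel. In the regular case the solution persists for small $t$, with independent differentials, as before.

In the symmetric case, scale so that $\alpha\alpha'=M_{aa'}$ and $\beta\beta'=M_{bb'}$. The new matrix is then symmetric. By Lemma 2.4(b), the space of symmetric matrices supported on $G'$ with $yz$-entry $0$ is transversal, at this matrix, to the manifold of symmetric matrices of corank $6$. So there is a nearby one of corank $6$ with any small $yz$-entry $t$.

In both cases we get, for $t\neq0$, a configuration on $G'$ whose matrix has a six-dimensional kernel.

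*The configuration is Zappatic.* We repeat the three checks of Construction 4.1, with $\xi=p_z$ for $y$, and symmetrically for $z$. A fixed hyperplane containing $l_{aa'}$ and the general point $p_z$ of $l_{bb'}$ contains $\Pi$.

1. By (∗), the hyperplane of a $3$-path with middle vertex $a$ or $a'$ does not contain $\Pi$. Also $\langle\Pi,V_a,V_{a'}\rangle=\mathbb P^5$. This gives (Z2).
2. If the limit planes of a $4$-path containing $y$ or $z$ lie in a hyperplane, that hyperplane contains $\Pi$. By (∗) the four vertices lie in a pentagon, so the ends are not far.
3. If $w$ has distance at least $4$ from $y$, then $V_w$ misses $l_{aa'}$, and by (∗) it meets $\Pi$ in a single point. The limit of $V_y$ is a general plane of $\Pi$ through $l_{aa'}$, so it avoids this point.

*A new good path.* Since $n\le1$, after reversing the path if necessary, we may assume that $b$ and its third neighbour $c\ne m,b'$ are trivalent. By (G1) and the absence of short cycles, $c$ is neither equal nor adjacent to $a$ or $a'$. By Lemma 2.2, we can name the other neighbours $c',c''$ of $c$ so that $(c',c,b,m)$ lies in no pentagon of $G$. We claim that $(c',c,b,z,b')$ is good for small $t$.

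A pentagon through $c,b,z$ would give either a $4$-cycle in $G$ or an edge from $c$ to $a$ or $a'$. So (G1) holds.

For (G2), let $\Pi'=\langle l_{cc'},l_{zb'}\rangle$. Suppose a hyperplane $\Sigma$ contains $\Pi'$ and $V_w$, with $w$ outside the new path. Then $p_b\notin\Sigma$, for otherwise $I(\Sigma)=\{c,b,z\}$. Hence $V_c,V_z\not\subset\Sigma$, and so $p_{c''},p_y\notin\Sigma$. Thus $w$ is a vertex of $G$ lying outside $N[b]\cup N[c]\cup N[c'']$ in $G$.

As $t\to0$, $\Pi'$ tends to $\langle V_b,V_c\rangle$. So, if $t$ is small enough, the planes $V_b,V_c,V_w$ of the original configuration lie in a hyperplane. By Lemma 2.2, $w$ is opposite to the edge $bc$ in a pentagon of $G$. This pentagon passes through $c'$, because $w\not\sim c''$. By the choice of $c'$, it passes through $b'$ and not through $m$. Hence $w$ is adjacent to $c'$ and $b'$, as required. ∎

**Corollary 4.7.** *Assume (1.3). If $d=2g-2$, there is a symmetric configuration of type $(d,g)$. If $d\ge2g-1$, there is a regular one, which is complete if $d\le2g+4$.*

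*Proof.* Lemma 4.5 and Proposition 4.6 give the types $(2g-2,g)$ for $g\ge8$ and $(2g-1,g)$ for $g\ge9$.

Apply Construction 4.3 to the graph of Proposition 3.6, removing $x$, $0$, $1$ in turn. This gives $(16,8)$, $(15,7)$ and $(14,6)$. Removing $u_0$ in Example 3.3 gives $(11,4)$. These configurations are complete, because a solution of $Mf=0$ is determined by its values on a hexagon: $H_2$ in the first three cases, and $(w_1,w_2,u_2,w_6,w_5,u_1)$ in the last.

Together with Examples 3.1–3.3, we have, for each $g$, the least $d\ge 2g-1$ allowed by (1.3). Construction 4.1 gives all larger $d$. ∎

## 5. Smoothing and Hilbert schemes

Fix a Zappatic configuration, with surface $X$ and curve $\Gamma$.

**Lemma 5.1.** *Let $\mathcal C\to\Delta$ be a smoothing of $\Gamma$ over a disk, and assume that the inclusion of $\Gamma$ extends to a map $\mathcal C\to\mathbb G$. For small $t\ne0$, the lines parametrized by $\mathcal C_t$ sweep out a smooth scroll of degree $d$ and genus $g$. The flat limit of these scrolls is $X$.*

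*Proof.* Let $\mathcal P\to\mathcal C$ be the pull-back of the universal line, with its map $\phi:\mathcal P\to\mathbb P^5\times\Delta$. The central fibre $\mathcal P_0$ is reduced, and $\phi_0:\mathcal P_0\to X$ is an isomorphism away from the points $p_v$. Since $X$ is Cohen–Macaulay, $\phi_{0*}\mathcal O_{\mathcal P_0}=\mathcal O_X$.

The sheaf $\mathcal A=\phi_*\mathcal O_{\mathcal P}$ is flat over $\Delta$, and $\mathcal A/t\mathcal A$ injects into $\mathcal O_X$. The composition $\mathcal O_{\mathbb P^5}\to\mathcal A/t\mathcal A\to\mathcal O_X$ is onto, so $\mathcal A/t\mathcal A=\mathcal O_X$. By Nakayama's lemma, after shrinking $\Delta$, $\mathcal A$ is the structure sheaf of the image of $\phi$. This image is therefore a flat family with central fibre $X$.

If $\phi_t$, $t\neq0$, contracted a curve, all the lines of $\mathcal C_t$ would pass through one point. This is a closed condition and it fails for $\Gamma$. So $\phi$ is finite over a small punctured disk, and hence is a closed embedding there. ∎

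**Lemma 5.2.** *If the configuration is regular or symmetric, there is a deformation of the map $\Gamma\to\mathbb G$ whose base is smooth over the versal deformation space $\operatorname{Def}(\Gamma)$.*

*Proof.* Suppose the configuration is regular. Lines in $\mathbb G$ are parametrized, as a scheme, by flags consisting of a point and a plane. So a nearby map $\Gamma\to\mathbb G$ amounts to a configuration together with parametrizations of its pencils matching the nodes. The parametrization is unique for a trivalent vertex and depends on one parameter for a bivalent one. Hence
$$h^0(\mathcal T_{\mathbb G}|_\Gamma)=5d-3(2g-2)+n=6d+8(1-g)=\chi(\mathcal T_{\mathbb G}|_\Gamma).$$
Thus $H^1(\mathcal T_{\mathbb G}|_\Gamma)=0$, which proves the assertion.

Suppose now that it is symmetric. Let $M'$ be a symmetric matrix supported on $G$ and close to $M$. Its row $v$ defines an abstract plane with four points, whose linear forms are the functions $f$ on $N[v]$ satisfying that equation. Identify the pencil through the point $v$ with $\Gamma_v$ by means of the three nodes. Glue the dual tautological bundles at each node $vw$ by the coordinates $(f_v,f_w)$. We obtain a bundle $E_{M'}$ on $\Gamma$, with $E_M=E$ and $H^0(E_{M'})=\ker M'$, compatibly with base change.

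For two such functions $f,f'$, the three numbers $M'_{vw}(f_vf'_w-f_wf'_v)$ sum to zero. So they are the residues of a section of $\omega_\Gamma|_{\Gamma_v}$. This identifies $\det E_{M'}$ with $\omega_\Gamma$ on each component. The identifications glue, because $M'$ is symmetric.

Let $B$ be the base of a versal deformation of $(\Gamma,E,\det E\cong\omega_\Gamma)$. It is smooth over $\operatorname{Def}(\Gamma)$. We apply the construction of [M, §5]. Let $D$ be a relative divisor in the smooth locus, of large degree on every component. The sum of residues makes $H^0(E(D)/E(-D))$ a symplectic bundle on $B$. By the residue theorem and Riemann–Roch, both valid on nodal curves, $H^0(E(D))$ and $H^0(E/E(-D))$ are Lagrangian subbundles. Their intersection is $H^0(E)$.

Hence the subscheme $Z\subset B$ on which all six sections persist is defined by the $21$ entries of a symmetric $6\times6$ matrix. Its pull-back to the space of matrices $M'$ is the corank $6$ locus, which is smooth of codimension $21$ by Lemma 2.4(b). So the $21$ equations have independent differentials already on the fibre of $B$ over $[\Gamma]$. Therefore $Z$ is smooth over $\operatorname{Def}(\Gamma)$, and the six sections give the required map. ∎

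*Proof of Theorem 1.2: existence.* Take the configuration of Corollary 4.7. By Lemmas 5.1 and 5.2, $X$ lies in the closure of an irreducible family of smooth scrolls dominating $\mathcal M_g$. Let $\mathcal S_{d,g}$ be a component of the Hilbert scheme containing this family. Small deformations of a smooth scroll are scrolls, so (i) and (ii) hold. Assertion (iii) follows from completeness, (2.5), semicontinuity and Riemann–Roch.

For (iv), let $\rho:S\to C$ be a scroll of the family, and let $Q$ be the universal quotient bundle restricted to $C$. There is an exact sequence
$$0\to\rho^*\mathcal T_C\to\rho^*Q\otimes\mathcal O_S(1)\to\mathcal N_{S/\mathbb P^5}\to0.$$
So $\mathcal N_{S/\mathbb P^5}$ has the cohomology of $\mathcal T_{\mathbb G}|_C/\mathcal T_C$. In the regular case $H^1(\mathcal T_{\mathbb G}|_C)=0$ by semicontinuity. Hence $h^1(\mathcal N_{S/\mathbb P^5})=0$ and $h^0(\mathcal N_{S/\mathbb P^5})=6d-5g+5$. ∎

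## 6. Sharpness of the bounds

**Proposition 6.1.** *The type $(d,g)$ of any Zappatic configuration satisfies (1.3).*

*Proof.* We have $d=2g-2+n\ge2g-2$.

Suppose a dependence among the rows of $M$ involves row $v$. Then it involves a row in each of the three disjoint sets $N[w]\setminus\{v\}$, $w\sim v$. So a dependence involves at least four rows. Since $\operatorname{rank}M\le d-6$, we get $d\ge8$ for $g=2$ and $d\ge9$ for $g=3$.

Let $g\ge4$. It suffices to show that one of the following holds:
$$d\ge g+8;\qquad d=g+7\ \text{ and }\ n\ge4;\qquad n=0\ \text{ and }\ g\ge8.$$
If no trivalent vertex has two trivalent neighbours, then $n\ge2g-2$, so $d\ge4g-4\ge g+8$. Assume therefore that $v\in T$ has two trivalent neighbours.

Let $K$ be the space of alternating forms on $\mathbb C^6$, viewed as sections of $\mathcal O_{\mathbb G}(1)$, which vanish on $\Gamma$. Let $\ell\in\Gamma_v$ be a smooth point of $\Gamma$.

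**Claim 6.2.** *The map from $K$ to the seven-dimensional conormal space of $\Gamma$ in $\mathbb G$ at $\ell$ is injective.*

Let $\kappa\ne0$ be in the kernel. Then the radical of $\kappa$ contains $\ell$. For $w\sim v$, we have $V_v=\langle\ell,p_w\rangle$ and $\kappa(p_w,V_w)=0$, so $\kappa(V_v,V_w)=0$. By (Z2), the radical contains $V_v$. Thus $\kappa$ has rank two, and its radical is a $\mathbb P^3$, say $\Pi$, which meets every line of $\Gamma$.

By (Z2), some trivalent neighbour $w$ of $v$ has $V_w\not\subset\Pi$. For the two neighbours $u\ne v$ of $w$ we then have $p_u\notin\Pi$. All lines of $\Gamma_u$ meet $\Pi$, so
$$V_u\subset\langle\Pi,p_u\rangle=\langle\Pi,V_w\rangle\cong\mathbb P^4.$$
This contradicts (Z2) at $w$, and proves the claim.

It follows that $h^0(\mathcal O_\Gamma(1))\ge15-\dim K\ge8$. The bundle $\omega_\Gamma(-1)$ has degree $0$ on trivalent components and degree $-1$ on bivalent ones. If $n=0$, then $h^0(\mathcal O_\Gamma(1))\le g$, so $g\ge8$. If $n>0$, then $h^0(\mathcal O_\Gamma(1))=d-g+1$, so $d\ge g+7$.

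It remains to exclude $d=g+7$ with $1\le n\le3$. In this case $\dim K=7$. The determinant of
$$K\otimes\mathcal O_\Gamma(-1)\to\mathcal N_{\Gamma/\mathbb G}^\vee$$
is, by adjunction, a section $s$ of $\omega_\Gamma^{-1}(1)$. By the claim, $s(\ell)\neq0$.

Let $T_0$ be the connected component of $v$ in the subgraph induced on $T$. For degree reasons, $s$ has no zero on $\bigcup_{a\in T_0}\Gamma_a$. Apply the residue theorem on this subcurve to $h/s$, for all Plücker linear forms $h$. We obtain
$$\sum c_{aw}\,p_a\wedge p_w=0,\qquad c_{aw}\ne0,$$
where the sum runs over the non-empty set of edges from a vertex $a\in T_0$ to a bivalent vertex $w$.

Grouping the terms by $w$, we get a linear dependence among at most three lines $m_w\in\Gamma_w$. If $m_w$ is a double line $l_{uw}$, then necessarily $u\in T_0$. In particular the $m_w$ are distinct. So there are exactly three of them, they are collinear in $\mathbb G$, and they pass through a common point.

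A point on three planes of $X$ is some $p_u$, and the three vertices $w$ belong to $N[u]$. For $w\neq u$ we have $m_w=l_{uw}$, so $u\in T_0$. All three neighbours of $u$ are therefore bivalent, and $T_0=\{u\}$. This contradicts the choice of $v$. ∎

*Proof of Theorem 1.2: necessity.* Let $X\subset\mathbb P^r$ be a limit as in the statement, with $e=d+g-1$ double lines. We first argue as in [CCFM1, §3].

Let $\Gamma\subset\mathbb G(1,r)$ be the flat limit of the curves of rulings. It is connected of degree $d$, and its lines cover $X$. So $\Gamma$ is generically reduced, and $\Gamma_{\rm red}$ consists of one pencil in each plane. Two pencils can meet only at a double line. If there are $e'\le e$ such intersections, then
$$1-g=\chi(\mathcal O_\Gamma)\ge\chi(\mathcal O_{\Gamma_{\rm red}})=d-e'\ge d-e=1-g.$$
Hence $e'=e$, and all double lines on a plane $V_v$ pass through the centre $p_v$ of its pencil.

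If $V_v$ contains at least two double lines, then $p_v$ is a Zappatic singularity with central plane $V_v$. So these points are distinct, and all valences of the dual graph are at most $3$. Two neighbours of such a plane meet only at $p_v$, so there are no cycles of length $3$ or $4$.

Repeatedly delete vertices of valence one. The remaining points satisfy the conditions of Definition 2.1, in $\mathbb P^r$, on a graph of type $(d_0,g)$ with $d_0\le d$. In particular $r\geq5$, and a general projection to $\mathbb P^5$ preserves these conditions. By Proposition 6.1, $(d_0,g)$ satisfies (1.3).

If $d_0<d$, the remaining graph has a bivalent vertex, so $d_0\ge2g-1$. Then $(d,g)$ satisfies (1.3) as well. ∎

**Remark 6.3.** For $d=2g-2$, the limits constructed above have only $S_4$-points, and their smoothings come from bundles with canonical determinant. We do not claim that $\mathcal S_{2g-2,g}$ is generically reduced. Nor do we claim that $\mathcal S_{d,g}$ is the only component with the stated properties.
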